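# Exact distributed low-dimensional models of Kuramoto–Sivashinsky chaos in large domains

Claude

*Autonomous unpublished manuscript*

## Abstract

Chaos in large spatial domains can be forecast by dividing the domain into patches that share one encoder, one decoder and one latent vector field. The evidence for this approach is numerical, and it is not known how many variables a patch needs. We give rigorous bounds for the one-dimensional Kuramoto–Sivashinsky equation with period $L$ and attractor amplitude $M$. With $O(M^{1/3}\log^{2/3}(ML))$ point samples per unit length, a Lipschitz model with shared patch functions reproduces every trajectory on the attractor exactly and for all time, and hence every long-time statistic. The standard spectral gap condition requires of order $(ML)^{1/2}$ variables per unit length. With no assumption on $M$, our total dimension is $O(L^{1.19})$, against the published inertial manifold bound $O(L^{1.64}\log^{0.2}L)$. We also construct a nearest-neighbor model, independent of the number of patches, whose forecast error is exponentially small in the sixth power of the sampling density.

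## I. INTRODUCTION

Flames, falling films and turbulent shear flows remain chaotic as their domains grow, and the number of active degrees of freedom grows with them. Their interactions are largely local, which suggests modeling one region and repeating that model across space. Pathak *et al.* [1] did this with parallel reservoirs. Constante-Amores, Linot and Graham [2] combined locality with dimension reduction. Their method, DisDManD, compresses each patch with a shared autoencoder and evolves it with a shared neural ordinary differential equation (ODE) coupled to the adjacent patches. For the Kuramoto–Sivashinsky equation (KSE) and Kolmogorov flow, it tracked trajectories for about one to three integral times and gave good long-time statistics. Such models have since been transferred between domain sizes [3].

These models presuppose that a closed ODE exists with roughly a fixed number of variables per unit length. For the KSE, this is supported by Lyapunov vector computations [4], and by autoencoder experiments with a heuristic energy balance [5].

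The rigorous theory of inertial manifolds [6] gives much larger dimensions. Near wavenumber $N$ the spectral gaps are of order $N^3/L$, while advection with amplitude $M$ has size $MN$. The standard gap condition therefore leads to a dimension of order $M^{1/2}L^{3/2}$. The best published bound in terms of $L$ that we know is $CL^{1.64}\log^{0.2}L$, due to Temam and Wang [7]. Changes of variables give Lipschitz parametrizations [8] and inertial manifolds [9] for general equations on a circle, with sufficiently many Fourier modes. Approximate inertial manifolds have errors exponentially small in the first omitted eigenvalue [10], which here is of order $N^4$. All these constructions are global in space.

Point samples are natural coordinates for patches. Friz and Robinson [11] showed that generic samples parametrize analytic attractors. A well-posed ODE needs more than injectivity, and the Lipschitz property we use was studied by Romanov [12]. The closest result to ours is Kukavica's recent construction of inertial manifolds parametrized by equally spaced samples [13]. It concerns second-order equations and uses the monotonicity of the number of zeros, which fails at fourth order.

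In this work, we find a substitute for that monotonicity. Near a high wavenumber, the difference of two KSE solutions has an envelope that is almost holomorphic in space-time. We correct it with the similarity principle of Carleman, Bers and Vekua [14], a device also used for Landis' conjecture [15], and apply the maximum principle. The domain size then enters only through a logarithm. This yields an exact distributed model, in place of the approximate, empirically assessed KSE model of [2]. We report no simulations.

## II. FRAMEWORK

We consider the KSE,

$$u_t=f(u):=-uu_x-u_{xx}-u_{xxxx},\tag{1}$$

with zero mean and period $L=K\ell\ge2\pi$, where $K$ is the number of patches and $\ell$ is their length. The global attractor $\mathcal A_L$ is compact and translation invariant, and consists of the states on smooth trajectories that are bounded for all $t\in\mathbb R$ [16]. We set $M(L)=\max(1,\sup_{\mathcal A_L}\|u\|_\infty)$. The letters $c,C$ denote positive absolute constants unless stated otherwise.

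The encoder $\mathcal E$ records the values at $x_i=i\ell/d$. Patch $k$ thus has $d$ variables, $h^{(k)}=(u(x_{kd}),\dots,u(x_{kd+d-1}))$, and the total dimension is $n=Kd$. A *distributed model* has the form

$$\frac{dh^{(k)}}{dt}=g(h^{(k)},\dots,h^{(k+K-1)}),\qquad \tilde u(k\ell+x)=\mathcal D(h^{(k)},\dots,h^{(k+K-1)})(x),\tag{2}$$

for $0\le x<\ell$, with indices modulo $K$. The functions $g$ and $\mathcal D$ are shared by all patches. The model is *nearest-neighbor* if they depend only on $h^{(k-1)},h^{(k)},h^{(k+1)}$. The linear damping used in [2] can be absorbed into $g$.

To compare two solutions on $\mathbb R\times\mathbb R$ that are bounded by $M$, we choose $N\ge\max(2,M^{1/3})$ and write each as $u=N^3U(Nx,N^4t)$. In the rescaled variables, their difference $w=U_1-U_2$ solves

$$w_t+w_{xxxx}+\delta w_{xx}+(aw)_x=0,\tag{3}$$

where

$$a=\tfrac12(U_1+U_2),\qquad |a|\le\varepsilon:=M/N^3\le1,\qquad \delta=N^{-2}\le\tfrac14 .$$

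**Lemma 1.** *We have $|\partial_x^jU|\le C_j\varepsilon$. Let $p\in\{2,\infty\}$, and let the weight $\varpi\in L^p$ satisfy $|\log\varpi(x)-\log\varpi(x')|\le1+|x-x'|$. Then, for $0\le\tau\le1$,*

$$\|\varpi w(t+\tau)\|_p\le C\|\varpi w(t)\|_p,\qquad \|\varpi\,\partial_x^jw(t+1)\|_p\le C_j\|\varpi w(t)\|_p .$$

*Proof.* For $0<t\le1$, the kernel $\Gamma_t$ of the constant-coefficient part of Eq. (3) satisfies $\int e^{|x|}|\partial_x^j\Gamma_t|\,dx\le C_jt^{-j/4}$. Duhamel's formula and the singular Gronwall inequality give the first estimate. Higher derivatives follow by induction from

$$\partial_x^{j+1}w(t)=\partial_x\Gamma_{t-t_0}*\partial_x^jw(t_0)-\int_{t_0}^t\partial_x^2\Gamma_{t-s}*\partial_x^j(aw)(s)\,ds .$$

At each order, the case $U_2=0$, $\varpi=1$ supplies the required bounds on $U$, and hence on $a$. ∎

## III. RESULTS

We first construct the exact model in terms of the amplitude $M$. We then bound $M$ to obtain an unconditional dimension. Finally, we restrict the coupling to neighboring patches.

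### A. Exact distributed models

**Theorem 1.** *Let $M=M(L)$ and suppose that*

$$d\ge C\,\ell\,M^{1/3}\log^{2/3}(ML).\tag{4}$$

*There are globally Lipschitz $g$ and $\mathcal D$ with the following property. For every trajectory $u(t)$ on $\mathcal A_L$, the unique solution of Eq. (2) with $h(0)=\mathcal Eu(0)$ satisfies $h(t)=\mathcal Eu(t)$ and $\tilde u(t)=u(t)$ for all $t\in\mathbb R$.*

The main task is to control $w$ by its samples at a single time. We work in the rescaled variables, where the period is $\Lambda=NL$.

#### 1. An almost holomorphic envelope

Let $D=-i\partial_x$ and $v=e^{(1-\delta)t}w$. Then

$$v_t+q(D)v=-(av)_x,\qquad q(\xi)=(\xi^2-1)(\xi^2+1-\delta).\tag{5}$$

Put $\mu=q'(1)\in[7/2,4]$ and $z=x+i\mu t$, so that $\bar\partial=\frac12(\partial_x+i\mu^{-1}\partial_t)$. Let $\varphi$ be a nonnegative mollifier supported in $(-b,b)$, where $b<1$ is chosen below. We define

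$$G=\theta(D)\varphi*v,\qquad F=e^{-ix}G,\qquad \theta(\xi)=\tfrac14(1+\xi)^2(2-\xi).$$

Since $\theta(\xi)+\theta(-\xi)=1$ and $v$ is real,

$$2\,\mathrm{Re}\,G=\varphi*v.\tag{6}$$

Both $|F|$ and $\bar\partial F/F$ are $\Lambda$-periodic. We write $Q_r(z)$ for the square of half-width $r$ about $z$ in the coordinates $(x,t)$.

**Lemma 2.** *For $r\ge2$, we have $|\bar\partial F(z)|\le C_1(\varepsilon+r^{-2})\sup_{Q_r(z)}|v|$, where $C_1$ depends only on $\varphi$.*

*Proof.* Equation (5) gives

$$-2i\mu e^{ix}\bar\partial F=(\partial_t+\mu(D-1))G=-\theta(D)\varphi'*(av)-\psi*v,$$

with $\hat\psi=[q(\xi)-\mu(\xi-1)]\theta\hat\varphi$. The first term on the right is at most $C\varepsilon\sup_{Q_r}|v|$. For the second, note that $\psi$ is smooth and supported in $(-1,1)$, and that $\hat\psi$ vanishes to second order at both $\xi=\pm1$. The kernel

$$\mathcal K(x,t)=\frac{\operatorname{sgn}t}{2\pi}\int_{tq(\xi)>0}\hat\psi(\xi)e^{i\xi x-tq(\xi)}\,d\xi$$

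solves $(\partial_t+q(D))\mathcal K=\psi(x)\delta_0(t)$. We claim that

$$|\partial_x^j\mathcal K|\le C(1+|x|+|t|)^{-3},\qquad j\le3.\tag{7}$$

Let $\lambda$ be the distance from $\xi$ to $\{\pm1\}$. Then $|q|\ge c\lambda$, and $\hat\psi$ is rapidly decreasing and $O(\lambda^2)$. Taking absolute values gives the bound $C(1+|t|)^{-3}$.

Next, integrate by parts three times in $\xi$. The amplitude $\xi^j\hat\psi e^{-tq}$ and its first derivative vanish at $\pm1$, and its second derivative is bounded there uniformly in $t$. Its third derivative has integral at most

$$C\int_0^\infty(1+|t|+t^2\lambda+|t|^3\lambda^2)(1+\lambda)^{-2}e^{-c|t|\lambda}\,d\lambda\le C.$$

This gives the bound $C|x|^{-3}$ and proves Eq. (7).

Now take a cutoff $\chi$ supported in $Q_r(z)$ and equal to one on $Q_{r/2}(z)$. Then

$$(\partial_t+q(D))(\chi v)=-(\chi av)_x+\sum_{j\le3}\partial_x^j(b_jv),$$

where $|b_j|\le C/r$ and $b_j$ is supported in $Q_r\setminus Q_{r/2}$. Convolving with $\mathcal K$ and using Eq. (7),

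$$|\psi*v(z)|\le C(\varepsilon+r^{-1}r^{-3}r^2)\sup_{Q_r}|v|.\qquad∎$$

#### 2. The correcting factor

The logarithm in Theorem 1 comes from inverting $\bar\partial$ on a cylinder. We call $z,z'$ *adjacent* if $|x-x'|\le1$, $|t-t'|\le1$ and $t,t'\le0$.

**Lemma 3.** *Let $r_0\ge4$. Suppose that $\alpha$ is measurable and $\Lambda$-periodic, vanishes for $t>-r_0$, and satisfies $|\alpha|\le\kappa^2+t^{-2}$. Then $\bar\partial s=\alpha$ has a continuous periodic distributional solution such that, for adjacent points,*

$$|s(z)-s(z')|\le C_2\Big(\kappa^2\log\Lambda+\frac{r_0^{-1/2}}{1+|t|}\Big).$$

*Proof.* The periodic fundamental solution of $\bar\partial$ is $\mathcal C(z)=\Lambda^{-1}\cot(\pi z/\Lambda)$. Define

$$s(z)=\int[\mathcal C(z-\zeta)-\mathcal C(-\zeta)]\,\alpha(\zeta)\,dA(\zeta),$$

integrating over one period strip. Adjacent points satisfy $|z-z'|\le5$, and the kernel of $s(z)-s(z')$ has modulus $J(\zeta)=|\mathcal C(\zeta)-\mathcal C(\zeta+z'-z)|$.

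For $|\mathrm{Re}\,\zeta|\le\Lambda/2$, we have $|\mathcal C|\le C/|\zeta|+C/\Lambda$ and $|\mathcal C'|\le C/|\zeta|^2$. Hence the integral of $J$ over $|\mathrm{Im}\,\zeta|\le10$ is bounded. For $y>0$,

$$\int_0^\Lambda|\mathcal C'(x\pm iy)|\,dx=\frac{2\pi}{\Lambda\sinh(2\pi y/\Lambda)} .$$

The integral of $J$ along a row at height $\pm y$, $y\ge10$, is therefore at most $C/(\Lambda\sinh(\pi y/\Lambda))\le C/y$. It follows that $\int J\,dA\le C\log\Lambda$. This shows that $s$ is well defined and continuous, and it gives the term in $\kappa^2$.

The part $t^{-2}$ of the bound on $\alpha$ contributes at most

$$\frac{C}{r_0(1+|t|)}+C\int_{r_0}^\infty\frac{d\rho}{\rho^2\,(1+|\rho-|t||)} .$$

Using $1+|t|\le(1+|\rho-|t||)+\rho$ and the Cauchy–Schwarz inequality, we bound this by $Cr_0^{-1/2}/(1+|t|)$. ∎

#### 3. Recovery from samples

**Proposition 1.** *Suppose that $\varepsilon\le c/\log^2\Lambda$ and that the rescaled sample spacing is at most $c$. Then, at every time,*

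$$\max_{j\le4}\|\partial_x^jw\|_\infty\le Ce^{\Lambda}\max_i|w(x_i)|.\tag{8}$$

*Proof. Step 1: weighted estimates.* Let $0<\kappa\le1/2$. Consider any continuous periodic $\Phi$ such that, for adjacent points,

$$|\Phi(z)-\Phi(z')|\le\tfrac12\big(\kappa+(1+|t|)^{-1}\big).\tag{9}$$

Put

$$m(t)=\max_x|v|e^{-\Phi},\qquad S=\sup_{t\le0}m(t),\qquad S_F=\sup_{t\le0}\max_x|F|e^{-\Phi}.$$

Since $w$ is bounded, $v$ and $F$ are $O(e^{-3|t|/4})$ as $t\to-\infty$. By Eq. (9), $e^{-\Phi}$ grows no faster than $e^{|t|/4}$ times a power of $|t|$. Both suprema are thus attained on compact sets, unless $w$ vanishes for $t\le0$, which is a trivial case.

Lemma 1 gives an absolute constant $C_0\ge1$ such that, for nonpositive times,

$$m(t+\tau)\le C_0m(t)\quad(0\le\tau\le1),\qquad |\partial_x^jv|\le C_0Se^{\Phi}\quad(j\le4).\tag{10}$$

Hence $|v-\varphi*v|\le beC_0Se^\Phi$. We fix $b=1/(2eC_0)$, which also fixes $\varphi$ and $C_1$. Equation (6) now gives $S\le2S_F+S/2$, that is,

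$$S\le4S_F.\tag{11}$$

*Step 2: choice of the weight.* Set $B=120C_1$ and

$$r_0=\max\big(4,(2C_2B)^2\big),\qquad \kappa=\min\Big(\tfrac12,\frac1{2C_2B\log\Lambda}\Big).$$

By hypothesis, we may assume $\varepsilon\le\kappa^2$. Define the open set

$$\Omega=\{t<-r_0:\ |\bar\partial F|<B(\kappa^2+t^{-2})|F|\}.$$

Let $\alpha=\bar\partial F/F$ on $\Omega$ and $\alpha=0$ elsewhere. Lemma 3, applied to $\alpha/B$, gives a solution of $\bar\partial s=\alpha$ for which $\Phi=\mathrm{Re}\,s$ satisfies Eq. (9). By Weyl's lemma, every local branch of $\log F-s$ is holomorphic in $\Omega$. Therefore $\log|F|-\Phi$ is harmonic there.

*Step 3: the maximum principle.* Among the points where $S_F$ is attained, let $z_0$ be one with the latest time $t_0$. We claim that $t_0\ge-r_0$.

Otherwise, put $r=\min(1/\kappa,|t_0|/2)\ge2$. In $Q_r(z_0)$, Eq. (9) bounds the change of $\Phi$ between adjacent points by $1/r$, so $|\Phi-\Phi(z_0)|\le2$ there. Equation (11) then gives

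$$\sup_{Q_r(z_0)}|v|\le4e^2|F(z_0)|.$$

By Lemma 2,

$$|\bar\partial F(z_0)|\le16e^2C_1(\kappa^2+t_0^{-2})|F(z_0)|.$$

Since $16e^2<120$, the point $z_0$ lies in $\Omega$. The harmonic function $\log|F|-\Phi$ has a local maximum at $z_0$ and is therefore constant nearby. Then $S_F$ is also attained at a later time, which is a contradiction.

*Step 4: sampling.* The kernel defining $G$ is supported in $(-1,1)$, so $S_F\le Cm(t_0)$. Since $r_0$ is an absolute constant and $-r_0\le t_0\le0$, Eqs. (10) and (11) give

$$S\le Cm(-r_0).$$

Let $x_*$ attain $m(-r_0)$. At time $-r_0$, Eq. (10) becomes

$$|\partial_x^jv(x)|\le C|v(x_*)|\,e^{\Phi(x)-\Phi(x_*)},\qquad j\le4 .$$

In particular, $|v_x|\le C|v(x_*)|$ within unit distance of $x_*$. The sample nearest to $x_*$ therefore has modulus at least $|v(x_*)|/2$ if the spacing is small enough. Since $\Phi(x)-\Phi(x_*)\le1+\Lambda$, Eq. (8) follows at time $-r_0$. The trajectories exist for all time, so any time can be translated to $-r_0$. ∎

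#### 4. Tracking and long-time statistics

*Proof of Theorem 1.* Take $N=C_3M^{1/3}\log^{2/3}(ML)$ with $C_3\ge2$. Then $\log\Lambda\le(2+\log C_3)\log(ML)$, so

$$\varepsilon\log^2\Lambda\le(2+\log C_3)^2/C_3^3\le c$$

for large $C_3$. Condition (4) makes the rescaled spacing $N\ell/d$ small. Proposition 1 and Eq. (3) then give a constant $\Gamma\le CN^4e^{NL}$ such that, for all $u_1,u_2\in\mathcal A_L$,

$$\|u_1-u_2\|_\infty+\|f(u_1)-f(u_2)\|_\infty\le\Gamma|\mathcal Eu_1-\mathcal Eu_2|_\infty .$$

For $h\in\mathbb R^n$ and $0\le i<d$, we use McShane's extension formula:

$$g_i(h)=\inf_{u\in\mathcal A_L}\big[f(u)(x_i)+\Gamma|h-\mathcal Eu|_\infty\big],\qquad 
\mathcal D(h)(x)=\inf_{u\in\mathcal A_L}\big[u(x)+\Gamma|h-\mathcal Eu|_\infty\big].$$

These functions are $\Gamma$-Lipschitz, and at $h=\mathcal Eu$ they equal $f(u)(x_i)$ and $u(x)$. Translation by $\ell$ preserves $\mathcal A_L$ and permutes the patches cyclically, so the same functions serve every patch. Thus $\mathcal Eu(t)$ solves Eq. (2), and uniqueness for Lipschitz ODEs completes the proof. ∎

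Because the decoded and true trajectories coincide, so do their temporal and spatial autocorrelations, their joint distributions of $(u_x,u_{xx})$, and all other time averages. Every equilibrium and periodic orbit of the KSE is also present in the model.

The dimension is within a factor $CM^{1/3}\log^{2/3}(ML)$ of the smallest possible. Indeed, $\mathcal A_L$ contains the unstable manifold of $u=0$, which has dimension at least $L/\pi-2$. By invariance of domain, no continuous injective encoder can use fewer variables.

### B. Unconditional dimension

Ingimarson, Kukavica and Xu [17] proved that zero-mean $L$-periodic solutions satisfy $\|u(t)\|_{L^2}\le CL^{5/6}$ for $t\ge L^{2/3}$, independently of the initial data. We combine this with a bound on the concentration of energy.

**Theorem 2.** *For every $\gamma>0$ and all large $L$, we have $M(L)\le C_\gamma L^{5/9+\gamma}$. Hence, for $\ell\ge1$, the exact model of Theorem 1 exists with*

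$$n\le C_\gamma L^{32/27+\gamma}.$$

The new conclusion is the bound on $n$. The amplitude argument uses the Burgers limit of Giacomelli and Otto [18] and an interaction identity of the kind used in [19]. A related energy contraction appears in Appendix B of the preprint [20], which announces polylogarithmic velocity bounds on the real line. We do not rely on that preprint, and give the argument in full.

**Lemma 4.** *For each $\beta\in(0,1)$ there are $\varrho,\nu_0\in(0,1)$ with the following property. Let $u$ be a smooth periodic solution of*

$$u_t+uu_x+\eta u_{xx}+\nu u_{xxxx}=0,\qquad -1\le t\le0,$$

*with $0<\nu\le\nu_0$ and $0\le\eta\le\sqrt{\nu_0\nu}$. Suppose that $\int_Ju^2\,dx\le1$ for every unit interval $J$ and every $t$. Then $\int_Iu(x,0)^2dx\le\varrho^\beta$ for every interval $I$ of length $\varrho$.*

*Proof. Step 1: dissipation.* Let $Z_J=1+\|u_{xx}\|_{L^2(3J)}$, where $3J$ is the concentric interval of length three. By interpolation, $|u|+|u_x|\le CZ_J$ on $3J$, and $\int_{3J}(u^2+u_x^2+|uu_{xx}|)\le CZ_J$. Put

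$$X=\sup_J\int_{-1}^0\!\int_Ju^4,\qquad Y=\sup_J\ \nu\!\int_{-1}^0Z_J^2\,dt .$$

Both are finite, and $(\eta+\nu)\int Z_J\,dt\le2\sqrt{\nu_0Y}$. The local energy balance is

$$(u^2/2)_t+(u^3/3)_x=-\nu u_{xx}^2+\mathcal R,\tag{12}$$

where

$$\mathcal R=\eta u_x^2+\big[2\nu u_x^2-\eta u^2/2-\nu(u^2/2)_{xx}\big]_{xx}.$$

Testing it with $\chi=\operatorname{sech}(x-x_0)$ gives $Y\le C(1+X^{3/4})$.

*Step 2: increments.* Let $\varphi_\rho$ be an even nonnegative mollifier supported in $(-\rho,\rho)$, with $\rho\le1$. Let $H$ be the convolution of $u$ with the compactly supported primitive of $\delta_0-\varphi_\rho$. Then

$$H_x=u-\varphi_\rho*u,\qquad H_t=-\tfrac12(u^2-\varphi_\rho*u^2)-\eta H_{xx}-\nu H_{xxxx}.$$

Moreover, $|H|\le C\sqrt\rho$, and $|H_x|+|H_{xx}|\le C\sqrt\rho\,Z_J$ on $J$. Equation (12) gives

$$\frac{d}{dt}\int\frac{\chi Hu^2}{2}=\int\chi\Big[\frac{u^3(u-\varphi_\rho*u)}3-\frac{u^2(u^2-\varphi_\rho*u^2)}4\Big]+\int\frac{\chi'Hu^3}3+\mathcal R_1 ,$$

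where

$$\mathcal R_1=\int\chi H(\mathcal R-\nu u_{xx}^2)-\tfrac12\int\chi u^2(\eta H_{xx}+\nu H_{xxxx}).$$

In $\mathcal R_1$, move the two outer derivatives in $\mathcal R$ onto $\chi H$, and move two derivatives off $H_{xxxx}$. Each unit interval then contributes at most $C\sqrt\rho\,(\eta Z_J+\nu Z_J^2)\sup_J\chi$. Thus $\int|\mathcal R_1|\,dt\le C\sqrt\rho\,(1+Y)$.

Symmetrizing the quartic term in its two spatial variables turns it into

$$\frac1{24}\iint\chi(x)\varphi_\rho(x-x')\big(u(x)-u(x')\big)^4\,dx\,dx'+O\Big(\rho\int\chi u^4\Big).$$

Integration in time and Jensen's inequality give

$$\iint\chi|u-\varphi_\rho*u|^4\le C\sqrt\rho\,(1+Y+X^{3/4})+C\rho X.\tag{13}$$

Since $|\varphi_\rho*u|\le C\rho^{-1/2}$, a small fixed $\rho$ yields $X\le C(1+Y+X^{3/4})$. With Step 1, this gives $X+Y\le C$. The right side of Eq. (13) is therefore at most $C\sqrt\rho$ for every $\rho\le1$.

*Step 3: the Burgers limit.* Fix $\varrho<1/2$. Suppose that the conclusion fails along a sequence with $\nu_0\to0$, with $I$ translated to the origin. For fixed $\rho$, the functions $\varphi_\rho*u$ are uniformly bounded and Lipschitz in $(x,t)$. By Eq. (13), a subsequence converges in $L^4_{\rm loc}(\mathbb R\times[-1,0])$ to some $u_\infty$.

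Since $\mathcal R\to0$ in distributions, $u_\infty$ is a weak solution of Burgers' equation satisfying $(u_\infty^2/2)_t+(u_\infty^3/3)_x\le0$. De Lellis, Otto and Westdickenberg [21] proved that any $L^4_{\rm loc}$ solution with this property is a locally bounded entropy solution.

Let $\Theta$ be its potential, so that $\Theta_x=u_\infty$ and $\Theta_t=-u_\infty^2/2$. The local energy bound gives $|\Theta(x,t)-\Theta(x',t')|\le C(1+|x-x'|)$. Backward characteristics are straight lines with speed $u_\infty$, along which $d\Theta/dt=u_\infty^2/2$. Following one for time $1/4$ gives $u_\infty^2\le C(1+|u_\infty|)$ for $t\ge-1/2$. Hence $|u_\infty|\le C$ there.

Finally, test Eq. (12) with a nonnegative cutoff of width $3\varrho$ that rises from zero at $t=-\varrho$ to one on $I$ at $t=0$. In the limit, we obtain $\limsup\int_Iu(x,0)^2dx\le C\varrho$, with $C$ independent of $\varrho$. Choosing $\varrho$ so that $C\varrho<\varrho^\beta$ gives a contradiction. ∎

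*Proof of Theorem 2.* Constants here may depend on $\beta$. Let $R=CL^{5/6}$ bound the $L^2$ norm on $\mathcal A_L$. Set

$$\rho_j=\varrho^j(\nu_0R)^{2/3},\qquad E_j=\varrho^{\beta j}R^2 .$$

For large $L$, every interval of length $\rho_0$ carries energy $\int u^2$ at most $E_0$.

Suppose that the corresponding statement holds for $(\rho_j,E_j)$ on all of $\mathcal A_L$. Rescale length by $\rho_j$, velocity by $(E_j/\rho_j)^{1/2}$ and time by $\rho_j^{3/2}E_j^{-1/2}$. This gives

$$\nu=(E_j\rho_j^5)^{-1/2},\qquad \eta^2/\nu=\rho_j^{3/2}E_j^{-1/2}\le\nu_0 .$$

Lemma 4 therefore passes the statement to $j+1$ as long as $E_j\rho_j^5\ge\nu_0^{-2}$. At the first $j$ for which this fails, $c\le E_j\rho_j^5\le C$.

We may assume $M\ge8$. Lemma 1 with $N=M^{1/3}$ gives $|u_x|\le CM^{4/3}$, so some interval of length $M^{-1/3}$ carries energy at least $cM^{5/3}$. Either $M^{-1/3}\ge\rho_j$, or $cM^{5/3}\le E_j\le C\rho_j^{-5}$. In both cases,

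$$M\le C\rho_j^{-3}\le CR^{(6-2\beta)/(5+\beta)} .$$

The exponent tends to $2/3$ as $\beta\to1$, which gives the bound on $M$. Substituting it into Eq. (4) gives the bound on $n$. ∎

The exponent $32/27$ is less than $1.19$. The exponent $1.64$ of [7] predates recent absorbing-ball estimates. It equals $1+\frac25\cdot\frac85$, where $L^{8/5}$ was the radius then known. If that bound scales in this way with the radius, then [17] would lower the exponent to $4/3$, and even the conjectured radius $L^{1/2}$ would only lower it to $6/5$.

Theorem 1 also inherits any improvement in $M$. A bound $M(L)\le C\log^pL$ gives $n\le CL\log^{(p+2)/3}L$.

### C. Nearest-neighbor models

#### 1. Limits on exactness

The exact model couples all patches. With sample coordinates, some longer-range coupling is necessary.

**Proposition 2.** *Fix $\ell$ and $d$. For all large $K$, no Lipschitz function of $h^{(-1)},h^{(0)},h^{(1)}$ equals $f(u)(x_0)$ throughout $\mathcal A_L$.*

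*Proof.* The $3d$ functions $e^{i\xi x_i}$ and the function $\xi^2-\xi^4$ are linearly independent on $0<\xi<1$. Their evaluation determinant is thus nonzero at some $3d+1$ points. For large $L$, these points can be taken in $(2\pi/L)\mathbb Z$. Hence some real combination $\phi$ of unstable modes vanishes at all $3d$ samples and satisfies $-\phi''(x_0)-\phi''''(x_0)=1$.

The unstable manifold of zero contains states $u=\sigma\phi+o(\sigma)$ in $C^4$ as $\sigma\to0$. Their samples are $o(\sigma)$, while $f(u)(x_0)=\sigma+o(\sigma)$. Comparison with $u=0$ contradicts the Lipschitz property. ∎

#### 2. Short-time tracking for any number of patches

**Theorem 3.** *Let $M\ge1$ and $P\ge C$, and put $N=M^{1/3}P^{1/6}$. Suppose that $\ell\ge P^{3/2}/N$ and $d\ge CN\ell$. There is one Lipschitz nearest-neighbor model, built from finitely many snapshots, such that every solution on $\mathbb R\times\mathbb R$ bounded by $M$ satisfies*

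$$\|\tilde u(t)-u(t)\|_\infty\le Me^{-cP}\qquad\text{for }0\le t\le cM^{-4/3}P^{1/3},$$

*when $h(0)=\mathcal Eu(0)$. In particular, the same model serves every $K$ with $M(K\ell)\le M$.*

The error is $M\exp(-cN^6/M^2)$ at a sampling density of order $N$. This improves on the order $\exp(-cN^4)$ in [10], while also being local and uniform in the domain size. The proof localizes the Dirichlet quotient method used in [10, 22].

*Proof.* We use the rescaled variables, in which $\varepsilon=P^{-1/2}$. Patches have length at least $\varepsilon^{-3}$, and the sample spacing $\Delta$ is small.

*Step 1: the quotient.* Fix $\bar x$ and let $y=\varpi w$, with $\varpi=\exp(-\varepsilon\sqrt{1+(x-\bar x)^2})$. In $L^2(\mathbb R)$ we have $\|y\|\le C$. Equation (3) becomes

$$y_t+(\mathsf A-1)y=\mathcal R_2,\qquad \mathsf A=\partial_x^4+\delta\partial_x^2+1,\qquad \mathcal R_2=\sum_{j\le3}c_j\partial_x^jy .$$

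By Lemma 1, the $c_j$ and their first derivatives are $O(\varepsilon)$. Hence $\|\mathcal R_2\|\le C\varepsilon\|\mathsf Ay\|$ and $|\langle\mathcal R_2,y\rangle|\le C\varepsilon\langle\mathsf Ay,y\rangle$.

While $y\ne0$, set $Q=\langle\mathsf Ay,y\rangle/\|y\|^2$ and $V=\|(\mathsf A-Q)y\|/\|y\|$. For small $\varepsilon$,

$$Q'\le-2V^2+C\varepsilon V(V+Q)\le C\varepsilon^2Q^2,\qquad (\log\|y\|)'=1-Q+O(\varepsilon Q).$$

In particular, $(1/Q)'\ge-C\varepsilon^2$. If $y(-1)\neq0$, then $y\ne0$ at all earlier times by Lemma 1, and there are two cases.

- If $Q(-1)\ge8$, then $Q\ge4$ on $[-1-cP,-1]$. There $(\log\|y\|)'\le-1$, so $\|y(-1)\|\le Ce^{-cP}$.
- If $Q(-1)<8$, then $Q\le9$ on $[-1,0]$, so $\|y(-1)\|\le C\|y(0)\|$.

In either case, Lemma 1 gives $\|y(0)\|_{H^5}\le C\|y(0)\|+Ce^{-cP}$. We combine this with the sampling inequality

$$\|y\|\le C\Big(\Delta\sum_iy(x_i)^2\Big)^{1/2}+C\Delta\|y_x\|$$

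and absorb the last term. Samples outside the patch containing $\bar x$ and its two neighbors contribute at most $Ce^{-P}$. Therefore

$$\|y(0)\|_{H^5}\le C|\mathcal Ew(0)|_{\bar x}+Ce^{-cP},\qquad |h|_{\bar x}^2:=\Delta\sum_{\text{three patches}}\varpi(x_i)^2h_i^2 .\tag{14}$$

*Step 2: the model.* Divide every patch in the same way into blocks $I$ of consecutive sampling cells, with lengths between $1/\varepsilon$ and $4/\varepsilon$. Let $\bar x$ be the center of $I$. Define

$$\mathcal T_IU=\big(U|_I,\ (U_t(x_i))_{x_i\in I}\big),$$

using the $H^1(I)$ norm on the first component and $(\Delta\sum|\cdot|^2)^{1/2}$ on the second. Since $\varpi\ge c$ on $I$, Eqs. (3) and (14) give

$$\|\mathcal T_IU_1-\mathcal T_IU_2\|\le C|\mathcal EU_1-\mathcal EU_2|_{\bar x}+Ce^{-cP}.$$

Choose a maximal set of snapshots whose encodings are $e^{-cP}$-separated in $|\cdot|_{\bar x}$. It is finite, because the three-patch encodings form a bounded subset of $\mathbb R^{3d}$. On this set, the map $\mathcal EU\mapsto\mathcal T_IU$ is $C$-Lipschitz. Kirszbraun's theorem extends it to $\mathbb R^{3d}$ with the same constant.

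By maximality, the extension approximates $\mathcal T_IU$ to within $Ce^{-cP}$ for every admissible $U$. Its two components define $\mathcal D$ and $g$ on $I$. Translation invariance allows the same functions to be used in every patch.

*Step 3: tracking.* Let $[h]=\sup_I(\Delta\sum_{x_i\in I}h_i^2)^{1/2}$. Blocks have length at least $1/\varepsilon$, so $|h|_{\bar x}\le C[h]$. The model vector field is thus $C$-Lipschitz in $[\,\cdot\,]$, and $\mathcal EU(t)$ solves the model up to a residual $Ce^{-cP}$.

Gronwall's inequality and the embedding $H^1(I)\subset L^\infty(I)$ give $\|\tilde U-U\|_\infty\le Ce^{Ct-cP}$. Undoing the scaling multiplies errors by $N^3=MP^{1/2}$ and divides times by $N^4=M^{4/3}P^{2/3}$. Decreasing $c$ gives the theorem. ∎

## IV. CONCLUSIONS

We have shown that the KSE attractor has an exact, Markovian, continuous-time model whose patches share one encoder, one decoder and one vector field. At a given amplitude, the number of variables per unit length grows only as $\log^{2/3}L$. Unconditionally, the total dimension is $O(L^{32/27+\gamma})$. Nearest-neighbor coupling of sample coordinates cannot be exact in large domains, but one such model is exponentially accurate for every domain size that respects a given amplitude bound.

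These results have limits. The exact model reproduces the dynamics on the attractor, and we do not claim the invariance and attraction off the attractor that an inertial manifold provides. Our bound on its Lipschitz constant is exponential in $n$. The constants are not evaluated, so the theorems neither certify the value $d=12$ used in [2] nor show that training will find these models. The long-time guarantee applies only to the fully coupled model. Finally, the envelope argument relies on a real scalar field in one space dimension, and a comparable result for Kolmogorov flow remains open.

### Data Availability

No data or code were produced for this work.
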